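# Arnold Diffusion at Every Energy in the Homogeneous Yang–Mills–Higgs System

Claude

*Autonomous unpublished manuscript*

**Abstract**

The spatially homogeneous SU(2) Yang–Mills–Higgs system is usually described as ordered at low energy, on the basis of a truncation that fixes the Higgs field at its vacuum value. We study an exact three-mode reduction in which the Higgs field is dynamical. For every positive energy and every Higgs coupling we prove that there are bounded chaotic trajectories along which the Higgs energy makes prescribed changes of order one. Below the barrier of the Higgs potential there are trajectories that pass almost all the energy back and forth between the gauge and Higgs fields, and their initial conditions have full Hausdorff dimension.

PACS Numbers: 05.45.-a, 11.15.Kc, 45.20.Jj

## 1 Introduction

This paper asks whether the homogeneous SU(2) Yang–Mills–Higgs (YMH) system is ordered at low energy. We call a bounded trajectory *chaotic* if it has a tangent vector $\mathbf w(t)$ with

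$$\liminf_{t\to\infty}t^{-1}\ln|\mathbf w(t)|>0. \tag{1}$$

The suppression of Yang–Mills chaos by a Higgs condensate was found numerically by Matinyan, Savvidy and Ter-Arutyunyan-Savvidy.$^{1}$ Manfredi and Salasnich$^{2}$ use it as their field-theoretic example of the order–chaos transition. They keep two massive gauge modes, hold the Higgs field at its vacuum value $v$, and locate the transition at $E_c=6g^2v^4$ with the curvature criterion and Poincaré sections. Later studies of the energy exchange between the gauge and Higgs fields have been numerical.$^{3}$

We show that their Lagrangian has no such threshold once the Higgs field and the massless gauge mode are allowed to move. We also show that the instability is global. The Higgs energy drifts by an amount of order one, which is the phenomenon of Arnold diffusion.$^{4}$

Most proofs of Arnold diffusion concern generic systems.$^{5}$ For specific systems the closest results come from celestial mechanics. Capiński and Gidea$^{6}$ give a computer-assisted proof in the restricted three-body problem, with a lower bound on the dimension of the diffusing set that is short of the full dimension. Guardia, Paradela and Seara$^{7}$ use long excursions towards infinity. Guardia and Paradela$^{8}$ obtain in this way an orbit that visits a locally dense subset of the manifold at infinity. Gorodetski and Kaloshin$^{9}$ prove full dimension for oscillatory motions, for residual subsets of certain parameter domains. To our knowledge, diffusion at every energy and coupling, on a set of full dimension, has not been proved before for a given polynomial Hamiltonian.

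Several ingredients are borrowed. For two degrees of freedom, the description of motion in a flat valley by a kick and a strong twist is Chirikov's.$^{10}$ It reappears in the trapping of moduli.$^{11}$ Steering a slow variable by a choice of itinerary is a standard idea.$^{12}$ The main new step is to prove that the kicks are never degenerate, which we do with a uniqueness argument from inverse scattering.

Section 2 introduces the model and states the results. Sections 3 and 4 analyze a single excursion, and Section 5 joins the excursions together.

## 2 The YMH System with a Dynamical Higgs Field

In 2+1 dimensions, with $A_0=0$ and a real Higgs triplet, the homogeneous Lagrangian of Ref. 2 can be written

$$L=\dot{\vec\phi}^{\,2}+\tfrac12\big(\dot{\vec A}_1^2+\dot{\vec A}_2^2\big)-g^2\Big[\tfrac12|\vec A_1\times\vec A_2|^2+|\vec A_1\times\vec\phi|^2+|\vec A_2\times\vec\phi|^2\Big]-\kappa g^2(\vec\phi^{\,2}-v^2)^2 .$$

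Here $\kappa>0$ measures the Higgs self-coupling, and the vacuum has zero energy. Put

$$\vec A_1=\sqrt2\,v\,(y,0,0),\qquad \vec A_2=\sqrt2\,v\,(0,0,x),\qquad \vec\phi=v\,(0,0,z).$$

The force on each vector is parallel to its axis, and the Gauss constraint holds identically. The reduction is therefore exact. In units of time $1/(\sqrt2gv)$ and of energy $4g^2v^4$,

$$H=\tfrac12(\dot x^2+\dot y^2+\dot z^2)+\tfrac12(x^2+z^2)y^2+\tfrac{\kappa}{4}(z^2-1)^2 . \tag{2}$$

The threshold of Ref. 2 is $E_c=3/2$ in these units. The *Higgs energy* is

$$h=\tfrac12\dot z^2+\tfrac\kappa4(z^2-1)^2 .$$

Fix $E>0$. Let $I$ be the interval $(0,\min\{E,\kappa/4\})$, with $z>0$. If $E>\kappa/4$ we may take $I=(\kappa/4,E)$ instead. For $h\in I$ the free Higgs motion is periodic. We use coordinates $(h,\theta)$ in which it reads $\dot\theta=\omega(h)>0$, with $\theta=0$ at a turning point.

The *Abelian sector* $\mathcal A$ is the set of states with $H=E$, $y=\dot y=0$ and $h\in I$. On $\mathcal A$ the mode $x$ moves freely and $h$ is conserved.

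**Theorem 1.** *Let $\kappa>0$ and $E>0$. Consider the points of the five-dimensional surface $H=E$ whose forward trajectories accumulate on every point of $\mathcal A$. This set has Hausdorff dimension 5 in every neighbourhood of every point of $\mathcal A$. In particular, if $E\le\kappa/4$, these trajectories satisfy*

$$\liminf_{t\to\infty}h(t)=0,\qquad \limsup_{t\to\infty}h(t)=E .$$

**Theorem 2.** *Let $\kappa>0$, $E>0$, and let $K\subset I$ be a compact interval. There are constants $c,C>0$ such that the following holds for all sufficiently small $\delta>0$. For every sequence $h_1,h_2,\dots$ in $K$ there are a trajectory of energy $E$, bounded for $t\ge0$, and times $t_n\uparrow\infty$ with*

$$|h(t_n)-h_n|\le C\sqrt\delta,\qquad t_{n+1}-t_n\le C\delta^{-2}.$$

*The trajectory is chaotic, and the lower limit in (1) is at least $c\,\delta\ln(1/\delta)$.*

Below, estimates are uniform for $h$ in compact subintervals of $I$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

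## 3 Excursions along the Flat Direction

### 3.1 Averaging

For large positive $x$ write $p=\dot x$, $y=\sqrt{2J/x}\cos\psi$ and $\dot y=-\sqrt{2Jx}\sin\psi$. Then $Jx\le E$, and the equations of motion are

$$\begin{aligned}
\dot x&=p, & \dot p&=-J(1+\cos2\psi),\\
\dot J&=\frac Jx\,(p\cos2\psi+z^2\sin2\psi), & \dot\psi&=x+\frac{z^2\cos^2\psi-p\sin\psi\cos\psi}{x},\\
\dot h&=-\frac Jx\,z\dot z\,(1+\cos2\psi), & \dot\theta&=\omega(h)-\frac Jx\,z\frac{\partial\theta}{\partial\dot z}(1+\cos2\psi).
\end{aligned}$$

Let $S^n$ be the class of functions $x^{-n}f(1/x,p,Jx,h,\theta,\psi)$, with $f$ periodic in the two phases and smooth up to $1/x=0$ and $Jx=0$. Note that $J\in S^1$. The symbol $[n]$ denotes the sum of a phase-independent element of $S^n$ and an element of $S^8$.

**Lemma 1.** *For large $x$ there is a change of variables that alters $x,p,h,\theta$ by elements of $JS^1$, alters $J$ by an element of $JS^2$, alters $\psi$ by an element of $S^1$, and gives*

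$$\begin{aligned}
\dot x&=p+J[1], & \dot p&=-J+J[2], & \dot J&=J[3],\\
\dot h&=J[2], & \dot\theta&=\omega(h)+J[1], & \dot\psi&=x+[1].
\end{aligned}\tag{3}$$

*Proof.* First replace $p$, $J$ and $h$ by

$$p+\frac{J\sin2\psi}{2x},\qquad J\Big(1-\frac{p\sin2\psi-z^2\cos2\psi}{2x^2}-\frac{z\dot z\sin2\psi}{2x^3}\Big),\qquad h+\frac{Jz^2}{2x}+\frac{Jz\dot z\sin2\psi}{2x^2}.$$

Differentiation gives (3) with $S^n$ in place of each $[n]$.

We now remove the phases one order at a time. At order $n$, treat the variables in the sequence $J,h,p,x,\theta,\psi$. In the equation of the current variable, write the phase-dependent term of order $n$ as $mx^{-n}(f_1+f_2)$. Here $m=1$ for $\psi$ and $m=J$ otherwise, $f_1$ is independent of $\psi$ with zero mean in $\theta$, and $f_2$ has zero mean in $\psi$. Subtract from the variable

$$mx^{-n}\big(\omega^{-1}\partial_\theta^{-1}f_1+x^{-1}\partial_\psi^{-1}f_2\big).$$

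This cancels the term. New terms of order $n$ arise only through the leading parts of (3): from $J$ in $\dot p$, from $h$ in $\dot\theta$, and from $p$ in $\dot x$. They occur later in the sequence and respect the orders in (3). All other new terms have higher order.

Each substitution is the identity at $1/x=0$, so it is invertible for large $x$ and preserves the classes. We stop after $n=7$. ∎

### 3.2 The Return Map

Let $\Sigma$ be the section $x=0$ of the energy surface. We identify the two signs of $\dot x$ by the symmetry $x\to-x$. Write $(y,\dot y)=\sqrt\varepsilon(\cos\alpha,\sin\alpha)$ and $\ell=\ln(1/\varepsilon)$. Lengths of tangent vectors and $C^1$ norms on $\Sigma$ refer to the coordinates $(\ln\varepsilon,h,\theta,\alpha)$.

As $\varepsilon\to0$, the function $Y=y/\sqrt\varepsilon$ satisfies

$$\ddot Y+\big(P_0^2t^2+z(t)^2\big)Y=0,\qquad P_0=\sqrt{2(E-h)}, \tag{4}$$

where $z(t)$ is the free Higgs motion through $(h,\theta)$. Define four quadratic forms in the initial data of $Y$:

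$$\mathcal J^\pm=\lim_{t\to\pm\infty}\frac12\Big(P_0|t|Y^2+\frac{\dot Y^2}{P_0|t|}\Big),\qquad \mathcal H^\pm=-\int_0^{\pm\infty}z\dot z\,Y^2dt. \tag{5}$$

**Lemma 2.** *The limits (5) exist and are $C^1$ functions of $(h,\theta,\alpha)$, with $\mathcal J^\pm>0$. For small $\varepsilon$ the return map $F$ to $\Sigma$ is defined. The return time is $\asymp1/\varepsilon$, and $|x|=O(1/\varepsilon)$ during the excursion.*

*There are functions $X^\pm=(\ln J^\pm,h^\pm,P^\pm,\theta^\pm,\psi^\pm)$ on $\Sigma$ such that, in $C^1$,*

$$\frac{J^\pm}{\varepsilon}=\mathcal J^\pm+o(1),\quad \frac{h^\pm-h}{\varepsilon}=\mathcal H^\pm+o(1),\quad P^\pm=P_0+O(\varepsilon),\quad \theta^\pm=\theta+O(\varepsilon\ell). \tag{6}$$

*Every tangent vector satisfies*

$$(C\ell)^{-1}|\mathbf w|\le|dX^\pm(\mathbf w)|\le C\ell|\mathbf w|. \tag{7}$$

*Finally $(J^-,h^-,P^-)\circ F=(J^+,h^+,P^+)$, and modulo $2\pi$*

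$$\theta^-\circ F=\theta^++\frac{2\omega(h^+)P^+}{J^+},\qquad \psi^-\circ F=\psi^++\frac{2(P^+)^3}{3(J^+)^2}. \tag{8}$$

*Proof.* Follow the trajectory forward into $x>0$. In the variables of Lemma 1 put

$$P=\sqrt{p^2+2Jx},\qquad \sigma=\frac{2x}{P+|p|},\qquad \Phi=\frac{\sigma^2(2P+|p|)}{6}.$$

Then $|p|=P-J\sigma$ and $x=\sigma(P-J\sigma/2)\asymp\sigma$. The turning point $p=0$ occurs at $\sigma_*=P/J$. For $p\ge0$ define

$$\check\theta=\theta-\omega(h)\sigma,\qquad \check\psi=\psi-\Phi,\qquad Z=(\ln J,h,P,\check\theta).$$

Without the bracketed terms in (3), we would have $\dot\sigma=1$ with $Z$ and $\check\psi$ constant. The functions $P,\sigma,\Phi$ have the form $x^kf(p,Jx)$ with $k=0,1,2$. The bracketed terms therefore contribute $J[2-k]$ to their time derivatives, with the phase-dependent part now in $S^6$. Using $\sigma\ge\sigma_0$ as time, for a large fixed $\sigma_0$, we get

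$$(\ln J)'=O(\sigma^{-3}),\quad h',P'=O(J\sigma^{-2}),\quad \check\theta'=O(J\sigma^{-1}),\quad \check\psi'=O(\sigma^{-1}). \tag{9}$$

The same bounds hold for the $Z$-derivatives of the right-hand sides. Indeed, at fixed $\sigma$ the functions $x/\sigma$, $p$ and $Jx$ have bounded derivatives. The phases have derivatives $O(\sigma^2)$, but they occur only in the terms from $S^6$. The $\check\psi$-derivatives are $O(\sigma^{-6})$, multiplied by $J$ wherever $J$ appears in (9).

Since $J\sigma\le P$, variations obey

$$|\delta Z'|\le C\sigma^{-2}|\delta Z|+C\sigma^{-6}|\delta\check\psi|,\qquad |\delta\check\psi'|\le C\sigma^{-1}|\delta Z|+C\sigma^{-6}|\delta\check\psi|.$$

Gronwall's inequality bounds $|\delta Z|+\sigma^{-1/2}|\delta\check\psi|$ by a constant times its initial value. The second inequality then gives $\delta\check\psi=O(\ln\sigma)$.

Define $X^+$ as the value of $(Z,\check\psi)$ at the turning point. The variation of the endpoint is $\delta\sigma_*=O(\sigma_*)|\delta Z|$. By (9), it adds $O(\varepsilon^2)|\delta Z|$ to the first three components, $O(\varepsilon)|\delta Z|$ to $\check\theta$, and $O(1)|\delta Z|$ to $\check\psi$. This correction is a bounded linear map with bounded inverse.

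Consequently, between any fixed $\sigma_1\ge\sigma_0$ and $\sigma_*$, the increments have the following sizes in $C^1$:

$$\ln J:\ O(\sigma_1^{-2}),\qquad h,\ P:\ O(\varepsilon/\sigma_1),\qquad \check\theta:\ O(\varepsilon\ell),\qquad \check\psi:\ O(\ell).$$

Up to $\sigma=\sigma_1$, the equations for $(x,Y,z)$ depend smoothly on $\varepsilon$, including at $\varepsilon=0$. There they reduce to (4), with $P=P_0$ and $\check\theta$ equal to the initial value of $\theta$. Letting first $\varepsilon\to0$ and then $\sigma_1\to\infty$ proves the assertions about (5) and (6). The upper bound in (7) also follows.

For the lower bound, note that the map from $\Sigma$ to $\sigma=\sigma_0$ is uniformly immersive, because the flow of (4) is invertible. The Jacobian matrix from $\sigma_0$ to $\sigma_*$ has one row of size $O(\ell)$ and its other rows are bounded. Its determinant is bounded below, because the divergence of (9) is $O(\sigma^{-2})$. By Cramer's rule its inverse is $O(\ell)$.

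For $p\le0$ the same estimates hold with $\sigma$ decreasing, $\check\theta=\theta+\omega\sigma$ and $\check\psi=\psi+\Phi$. The trajectory thus returns to $\sigma=\sigma_0$, and then to $\Sigma$, with a comparable value of $\varepsilon$ and with $h$ changed by $O(\varepsilon)$.

Define $X^-$ by following a trajectory backward to its previous turning point. Then $X^+$ and $X^-\circ F$ refer to the same turning point. There $\sigma=P/J$ and $\Phi=P^3/3J^2$, which gives (8). ∎

Set

$$\rho=\mathcal J^+/\mathcal J^-,\qquad \Delta=(\mathcal H^+-\mathcal H^-)/\mathcal J^-.$$

By (6), one crossing of $\Sigma$ produces the kick

$$J^+=J^-\big(\rho+o(1)\big),\qquad h^+=h^-+J^-\big(\Delta+o(1)\big). \tag{10}$$

## 4 Energy Exchange and Inverse Scattering

If $\Delta$ were a constant multiple of $\rho-1$, a combination of $h$ and $J$ would be conserved to leading order. We now exclude this for every $h$ and $E$.

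**Lemma 3.** *Fix $h\in I$.*

*(a) For a dense set of $\theta$, the forms $\mathcal J^+$ and $\mathcal J^-$ are not proportional.*

*(b) There is no real $\gamma$ such that $\mathcal H^+-\mathcal H^-=\gamma(\mathcal J^+-\mathcal J^-)$ for all $\theta$ and $\alpha$.*

*Proof.* After a rescaling of time, (4) becomes

$$Y''+\big(t^2+u(t+\tau)\big)Y=0. \tag{11}$$

Here $u=z^2/P_0$ is smooth, real, periodic and nonconstant, and $\tau$ is proportional to $\theta$. Up to constant factors, which only change $\gamma$, the forms $\mathcal J^\pm$ are given by (5) with $P_0=1$, and

$$\mathcal H^+-\mathcal H^-=-\tfrac12\int_{-\infty}^{\infty}u'(t+\tau)Y^2dt .$$

We extend all these forms to complex bilinear forms, and write $W(f,g)=fg'-f'g$.

*Step 1: solutions holomorphic in $\tau$.* Shift time and consider

$$Y''+\big(\zeta^2+u(t)\big)Y=0,\qquad \zeta=t-\tau,\quad t\in\mathbb R,\quad \operatorname{Im}\tau\ge0 .$$

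Write $u=\bar u+u_1'$, with $\bar u$ the mean of $u$ and $u_1$ periodic. Put $\chi=\frac12\zeta^2+\frac12\bar u\ln\zeta$, where $-\pi\le\arg\zeta\le0$. We construct solutions $f_\pm(t,\tau)$ with

$$f_\pm\sim\zeta^{-1/2}e^{\mp i\chi},\qquad f_\pm'\sim\mp i\zeta^{1/2}e^{\mp i\chi}\qquad(t\to\pm\infty). \tag{12}$$

For large $|\zeta|$ put $Y=\zeta^{-1/2}(c_1+c_2)$ and $Y'=-i\zeta^{1/2}(c_1-c_2)$. With $D=\operatorname{diag}(1,-1)$, the equation becomes

$$c'=\Big[-i\Big(\zeta+\frac u{2\zeta}\Big)D+\frac{M(t)}\zeta\Big]c,$$

where $M$ is periodic and off-diagonal. Choose an off-diagonal $N(t)$ with $[iD,N]=M$. The substitution $c=(1+\zeta^{-2}N)\,e^{-iu_1D/2\zeta}\,d$ gives

$$d'=(-i\chi'D+R)d,\qquad R=O(|\zeta|^{-2}).$$

The solution $f_+$ corresponds to $d=e^{-i\chi}\hat d$, where

$$\hat d(t)=\binom10-\int_t^\infty\operatorname{diag}\big(1,e^{2i(\chi(t)-\chi(s))}\big)R(s)\hat d(s)\,ds. \tag{13}$$

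The exponential is uniformly bounded for $s\ge t$, since $\operatorname{Im}\chi=\operatorname{Re}\zeta\operatorname{Im}\zeta+O(1)$ and $\operatorname{Im}\zeta\le0$. Iteration therefore gives a uniformly bounded solution of (13). If $\zeta$ passes through a fixed disc about zero, we cross the disc with a bounded transfer matrix and restart the integral equation on the other side. The solution $f_-$ is constructed in the same way from $-\infty$.

Both solutions are holomorphic for $\operatorname{Im}\tau>0$ and continuous up to the real axis. They satisfy

$$|f_\pm|\le C(1+|\zeta|)^{-1/2}\big|e^{\mp i\zeta^2/2}\big|. \tag{14}$$

As $\operatorname{Im}\tau\to\infty$ we have $\int|R|\,dt\to0$, so (12) holds uniformly in $t$. Hence the holomorphic function $\nu(\tau)=W(f_+,f_-)/2i$ satisfies

$$\nu(\tau)\to1\qquad(\operatorname{Im}\tau\to\infty). \tag{15}$$

*Step 2: proof of (a).* For real $\tau$, the functions $F_\pm(t)=f_\pm(t+\tau,\tau)$ solve (11). From (12), every solution $Y$ satisfies

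$$\mathcal J^\pm(F_\pm,Y)=\frac{W(F_\pm,Y)}{2i}.$$

Also $W(F_+,\bar F_+)=2i$ and $W(F_-,\bar F_-)/2i>0$. It follows that

$$F_-=\mu F_++\nu\bar F_+,\qquad |\mu|>|\nu|, \tag{16}$$

for some $\mu=\mu(\tau)$. Now $\mathcal J^-(F_-,F_-)=0$, whereas $\mathcal J^+(F_-,F_-)=2\mu\nu$. The two forms can thus be proportional only if $\nu=0$. By (15) and the reflection principle, $\nu$ does not vanish on any real interval. This proves (a).

*Step 3: degeneracy makes $\mu$ and $\nu$ constant.* In the integral equations for $F_\pm$, the parameter $\tau$ enters only through smooth periodic coefficients. Differentiating them gives $\partial_\tau F_\pm=O(|t|^{-3/2})$ and $\partial_\tau F'_\pm=O(|t|^{-1/2})$ as $t\to\pm\infty$. So $W(\partial_\tau F_\pm,Y)$ vanishes at that end, for every solution $Y$. Its $t$-derivative is $u'F_\pm Y$. Therefore

$$\partial_\tau W(f,F_-)=-\int_{-\infty}^\infty u'(t+\tau)fF_-\,dt\qquad\text{for } f=F_+,\ \bar F_+ .$$

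Suppose the identity in (b) holds. By polarization, the right-hand side equals $2\gamma(\mathcal J^+-\mathcal J^-)(f,F_-)$.

Taking $f=F_+$ gives $\nu'=-2i\gamma\nu$. Thus $\nu=\nu(0)e^{-2i\gamma\tau}$ on the real axis, and hence in the upper half-plane. By (15), $\gamma=0$ and $\nu\equiv1$. Taking $f=\bar F_+$ then shows that $\mu$ is constant.

*Step 4: contradiction.* We use a Liouville argument of the kind that proves the Borg–Marchenko theorem.$^{13}$ For real $s$ let $g_\pm(t,\tau)=f_\pm(t+s,\tau+s)$. These are the solutions (12) for the shifted function $u(t+s)$. Fix $t$ and set

$$B(\tau)=f_+g_--f_-g_+ .$$

By (14), $|B|\le C/(1+|t-\tau|)$ in the closed upper half-plane. For real $\tau$, both pairs satisfy (16) with the same $\mu$ and with $\nu=1$. Hence $B=f_+\bar g_+-\bar f_+g_+$, which is purely imaginary. By reflection, $B$ extends to an entire function that tends to zero. Thus $B\equiv0$.

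For real $\tau$ it follows that $f_+=r(t)g_+$ with $r$ real. Since $W(f_+,\bar f_+)=W(g_+,\bar g_+)=2i$, we have $r^2=1$. The two differential equations then give $u(t+s)=u(t)$. As $s$ is arbitrary, $u$ is constant, a contradiction. ∎

## 5 Construction of the Diffusing Trajectories

### 5.1 Stretching of Arcs

By (6), the functions $(\ln J^-,h,\theta,\alpha)$ are coordinates on $\Sigma$ for small $\varepsilon$, uniformly equivalent to the original ones.

A *gate* is a product of three compact intervals in $(h,\theta,\alpha)$ on which $\partial_\alpha\rho\neq0$. We require its $h$-interval to lie in $I$ and its $\alpha$-interval to have length at most 1.

An *arc through a gate* is a $C^1$ curve in $\Sigma$ that lies over the gate, is a graph over its whole $\alpha$-interval, and satisfies

$$|d\ln J^-|+|dh|+|d\theta|\le\sqrt{J^-}\,|d\alpha| . \tag{17}$$

The *size* $J$ of the arc is the value of $J^-$ at its midpoint. Along the arc, $J^-/J$ and $h$ vary by $O(\sqrt J)$. From now on $\ell=\ln(1/J)$.

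**Lemma 4.** *Let $G$ and $G'$ be gates, and let $\Gamma$ be an arc through $G$ of sufficiently small size $J$. Suppose that the values of $h$ on $\Gamma$ lie in the $h$-interval of $G'$, at distance at least $\sqrt J$ from its ends. Then, along $\Gamma$,*

$$J^{-2}\ell^{-2}\le|d(\alpha\circ F)/d\alpha|\le J^{-2}\ell^{2}.$$

*The curve $F(\Gamma)$ contains at least $J^{-2}\ell^{-2}$ arcs through $G'$, separated by at least 1 in the lifted angle $\alpha$.*

*Proof.* Let $\mathbf w$ be tangent to $\Gamma$ with $d\alpha(\mathbf w)=1$, and put $\mathbf w'=DF\,\mathbf w$. By (6) and (17),

$$d\ln J^+(\mathbf w)=\partial_\alpha\ln\rho+o(1),\qquad dh^+(\mathbf w),\ dP^+(\mathbf w)=o(1).$$

The two twist terms in (8) thus have derivatives of constant sign along $\Gamma$, of exact orders $J^{-1}$ and $J^{-2}$. Hence $|dX^-(\mathbf w')|\asymp J^{-2}$, and (7) gives

$$(C\ell)^{-1}J^{-2}\le|\mathbf w'|\le C\ell J^{-2}.$$

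By (6) and (8),

$$d\ln J^-(\mathbf w')=O(1),\quad dh(\mathbf w')=O(1+J|\mathbf w'|),\quad d\theta(\mathbf w')=O(J^{-1}+J\ell|\mathbf w'|).$$

All three are $O(J\ell)|\mathbf w'|$. Therefore $|d\alpha(\mathbf w')|\asymp|\mathbf w'|$, which proves the stretching bounds. Moreover $F(\Gamma)$ is a graph over the lifted angle $\alpha$ with slope $O(J\ell)$, so it satisfies (17).

By (8), the lift of $\theta$ changes by at least $c/J$ along $F(\Gamma)$. The curve therefore traverses the $\theta$-interval of $G'$ at least $c/J$ times. During each traversal $\alpha$ changes by at least $c/(J\ell)$. This gives at least $cJ^{-2}/\ell$ complete passages through the $\alpha$-interval of $G'$, each in a different turn. Finally, $F$ changes $h$ by only $O(J)$, so these passages lie over $G'$. ∎

We can thus choose the next gate freely at every crossing. Pulling the successive arcs back to the first one gives nested compact intervals. Every point in their intersection follows the chosen gates.

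### 5.2 Steering the Higgs Energy

**Lemma 5.** *Let $h_0\in I$ and $s=\pm1$. There are $\gamma\in\mathbb R$, $\beta>0$ and gates $G_\uparrow,G_\downarrow$, with a common $h$-interval centred at $h_0$, such that*

$$\rho>1+\beta\ \text{ on }G_\uparrow,\qquad \rho<1-\beta\ \text{ on }G_\downarrow,\qquad s\big(\Delta-\gamma(\rho-1)\big)>\beta\ \text{ on both.}$$

*Proof.* Fix $h=h_0$. By Lemma 3(a), the set of $(\theta,\alpha)$ where $\rho\ne1$ and $\partial_\alpha\rho\ne0$ is open and dense. By Lemma 3(b), the function

$$q=\frac{\Delta}{\rho-1}=\frac{\mathcal H^+-\mathcal H^-}{\mathcal J^+-\mathcal J^-}$$

is not constant on this set. Choose $\gamma$ strictly between two of its values.

Time reversal $(\theta,\alpha)\mapsto(-\theta,-\alpha)$ exchanges the superscripts $\pm$. It preserves this set and $q$, and replaces $\rho$ by $1/\rho$. Each of the two values of $q$ is therefore attained both with $\rho>1$ and with $\rho<1$.

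Choose one point with $\rho>1$ and $s(q-\gamma)>0$, and another with $\rho<1$ and $s(q-\gamma)<0$. Small boxes about them are the required gates. ∎

**Proof of Theorem 2.** For each sign $s$, cover a compact neighbourhood of $K$ by the interiors of finitely many intervals from Lemma 5. There is $\eta>0$ such that every point within $\eta$ of $K$ has its $2\eta$-neighbourhood in one of these intervals. Start with an arc of size $\delta$ through one of the gates, with $h\in K$.

To move $h$ towards the next target, take the appropriate sign and a pair of gates whose interval contains the $2\eta$-neighbourhood of the present value. If the current arc has size below $\delta$, choose $G_\uparrow$ as the next gate. Otherwise choose $G_\downarrow$.

This rule keeps $J^-\asymp\delta$. Indeed, by (10), one crossing changes $J^-$ by a bounded factor. If $J^-\ge2\delta$ at one crossing, it decreases at the following crossing. If $J^-\le\delta/2$, it increases at the following crossing.

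By (10) and Lemma 5, the quantity $s(h^--\gamma J^-)$ increases by at least $\beta J^-/2\ge c\delta$ at each crossing. Also $h^--\gamma J^-=h+O(\delta)$. So $h$ never recedes by more than $O(\delta)$, and it advances by $\eta$ within $C/\delta$ crossings. At that point we change the pair of gates.

We stop, after at least one crossing, when the value of $h$ at the midpoint of the current arc reaches or passes the target. The whole arc is then within $O(\sqrt\delta)$ of the target. This takes $O(1/\delta)$ excursions, each of duration $O(1/\delta)$. Repeating the procedure for $h_1,h_2,\dots$ gives the trajectory, which is bounded by Lemma 2.

By Lemma 4, each excursion stretches the tangent to the arc by at least $1/\delta$. For fixed $\delta$, the return times are bounded, the trajectory stays in a compact set, and its crossings are uniformly transversal. This gives the bound on (1). ∎

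### 5.3 Hausdorff Dimension

**Proof of Theorem 1.** Choose a sequence $(h_m,\theta_m)$ that accumulates at every point of $I\times(\mathbb R/2\pi\mathbb Z)$. By Lemma 3(a) there are gates $G_m$, with $h$-interval centred at $h_m$, whose $(h,\theta)$-projections lie within $1/m$ of $(h_m,\theta_m)$.

We proceed in stages. Stage $m$ uses $G_m$ and finitely many gates from Lemma 5, covering a compact interval that contains the previous target and $h_m$. Choose $\delta_m\downarrow0$ so rapidly that the preceding estimates hold, at sizes $O(\delta_m)$ and below, for the gates of stages $m-1$, $m$ and $m+1$. Stage $m$ has three steps:

1. Steer $h$ to $h_m$ with arcs of size $\asymp\delta_m$, as in Section 5.2.
2. Pass through $G_m$ twice in succession.
3. Use only a gate $G_\downarrow$ centred at $h_m$ until the size falls below $\delta_{m+1}$.

In step 3 the sizes decrease geometrically, so $h$ changes by $O(\delta_m)$.

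Along any resulting trajectory $\varepsilon\to0$ at the crossings. The two crossings in step 2 have opposite signs of $\dot x$. The trajectory therefore accumulates on every point of $\mathcal A$ with $x=0$. Its limit set is invariant, and every trajectory in $\mathcal A$ crosses $x=0$. So the limit set contains $\mathcal A$.

At each crossing we now keep all the arcs supplied by Lemma 4. This produces a Cantor set $\mathcal C$ in the initial arc. Define a probability measure on $\mathcal C$ by dividing the mass of each arc equally among its successors.

Fix $\xi\in\mathcal C$. Let $J_n$ be the sizes of its successive arcs, and put $\ell_n=\ln(1/J_n)$. Consecutive sizes have bounded ratio at each stage. If the $\delta_m$ decrease fast enough, then $\ell_n\to\infty$ and $\ell_{n+1}/\ell_n\to1$.

By the separation and the upper stretching bound in Lemma 4, a point of $\mathcal C$ at $\alpha$-distance less than

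$$r_n=\prod_{i\le n}J_i^2\ell_i^{-2}$$

from $\xi$ follows the same arcs as $\xi$ up to index $n+1$. The interval of radius $r_n$ about $\xi$ thus has mass at most $\prod_{i\le n}J_i^2\ell_i^2$. The lower local dimension of the measure at $\xi$ is at least

$$\liminf_{n\to\infty}\frac{\sum_{i\le n}(\ell_i-\ln\ell_i)}{\sum_{i\le n+1}(\ell_i+\ln\ell_i)}=1 .$$

The mass distribution principle$^{14}$ gives $\dim_H\mathcal C=1$.

Take as initial arcs the curves on which $(\ln J^-,h,\theta)$ is constant, with these constants ranging over an open subset of $\mathbb R^3$. Each arc carries such a Cantor set. If a subset of $\mathbb R^3\times\mathbb R$ has zero $(3+a)$-dimensional Hausdorff measure, then almost every fibre has zero $a$-dimensional measure.$^{14}$ Hence the union of the Cantor sets has dimension 4 in $\Sigma$. The flow direction raises this to 5.

Finally, the trajectory through any point of $\mathcal A$ crosses $x=0$ at some $(h_0,\theta_0)$. The initial gate can be taken arbitrarily close to $(h_0,\theta_0)$, and $\delta_1$ arbitrarily small. Transport by the flow then gives dimension 5 in any neighbourhood of the given point. ∎

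## 6 Conclusions

The homogeneous YMH Lagrangian has chaotic trajectories at every energy above the vacuum, including all energies below $6g^2v^4$. For $E\le\kappa/4$, a trajectory can start with the Higgs field arbitrarily close to rest in its vacuum and later transfer to it all but an arbitrarily small part of the energy. No genericity assumption or numerical verification is needed, because Lemma 3 holds for every nonconstant periodic Higgs motion.

The results have definite limits. They concern the exact reduction (2), and the dimension refers to its energy surface. They do not decide whether the two-mode truncation of Ref. 2, which omits the flat direction, has chaotic trajectories at arbitrarily small energy. We have not shown that the diffusing set has positive measure. For $E>\kappa/4$ we obtain diffusion over the whole range on each side of the Higgs separatrix, but not across it.

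Two problems seem natural next: the passage through that separatrix, and the suppression of this diffusion by quantization, where the action $J$ can no longer be arbitrarily small.
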